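\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem-non}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Schmidt number near the identity and\\ completely bounded norms of $k$-positive maps}
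\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far one can move from the identity of a bipartite C$^*$-algebra before the Schmidt number exceeds a given level $k$. If one algebra has rank $n$ and the other has infinite rank, the radius is $(1+O(k^{-2/3}))\,2\sqrt{nk}/(n+k)$, uniformly in $2\leq k\leq n$. Dually, the largest completely bounded norm of a unital $k$-positive map on $M_n$ is $(1+O(k^{-2/3}))\,(n+k)/(2\sqrt{nk})$. This gives the order of growth and the leading constant in a problem left open by Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman. It also yields an asymptotically optimal bound on the Schmidt number of a state in terms of its extreme eigenvalues. The main tool is a version of von Neumann's inequality that controls the Schmidt number.
\end{abstract}

\section{Introduction}

A bipartite quantum state that is close enough to the maximally mixed state is separable. In the operator norm, the largest separable ball around the identity of $M_n\otimes M_m$ has radius $1/\min(n,m)$ (\cite{GB}, \cite{Ando}). Rahaman and Wasilewski (\cite{RW}) recently extended this to all unital C$^*$-algebras, where the size of the matrices is replaced by the rank, the supremum of the dimensions of the irreducible representations. They identified the reciprocal of the radius with the largest completely bounded (cb) norm of a positive contraction, and deduced a conjecture of Musat and R\o{}rdam (\cite{MR}). These results tell us where entanglement begins. They do not say how much entanglement can be found at a given distance from the identity, and there is a lot of room between the radius $1/n$ and the radius $1$ at which positivity is lost.

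We answer this question, with entanglement measured by the Schmidt number of Terhal and Horodecki (\cite{TH}). For C$^*$-algebras $A$ and $B$, the elements of Schmidt number at most $k$ form the closed convex cone $\Sep_k(A\otimes B)$ generated by the elements $yy^*$ with $y=\sum_{i=1}^k a_i\otimes b_i$. For $k=1$ these are the separable elements.

The dual problem asks how large the cb norm of a $k$-positive map can be, and it is open already for matrices. Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman (\cite{ADMPR}) introduced the largest cb norm $d_k(M_n)$ of a unital $k$-positive map defined on $M_n$. They showed that $d_1(M_n)=n$. For general $k$ they obtained a lower bound of order $\sqrt{n/k}$ and an upper bound of order $n/k$. On the side of states, the size of $\Sep_k$ was estimated in the sense of volume and mean width by Szarek, Werner and \.Zyczkowski (\cite{SWZ}), and the problem of bounding entanglement from the spectrum alone was recently studied in \cite{AMRS} and \cite{Kondra}. Our main result is the following.

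\begin{theorem-non}
For unital C$^*$-algebras $A$ and $B$ let
\begin{align*}
\gamma_k(A,B)&:=\sup\{r\geq 0:\ 1-x\in\Sep_k(A\otimes B)\text{ whenever }x=x^*,\ \|x\|\leq r\},\\
\eta_k(A,B)&:=\sup\{\|\Phi\|_{cb}:\ \Phi:A\to B\text{ is a $k$-positive contraction}\}.
\end{align*}
Let $n=\min(\rank A,\rank B)$ be finite, let $2\leq k\leq n$, and let $\theta$ be either of the numbers $\eta_k(A,B)$ and $1/\gamma_k(A,B)$. If one of the algebras has infinite rank, then
\[
\frac{n+k}{2\sqrt{nk}}\ \leq\ \theta\ \leq\ \bigl(1+12k^{-2/3}\bigr)\frac{n+k}{2\sqrt{nk}}.
\]
If both ranks are finite, the upper bound remains valid. In both cases $\frac1{28}\sqrt{n/k}\leq\theta\leq\sqrt{n/(k-1)}$.
\end{theorem-non}

This is proved in Theorem \ref{thm:main}. It shows that the separable case is exceptional: the radius is $1/n$ for $k=1$, but it is at least $1/\sqrt n$ for $k=2$. The lower bound comes from explicit maps attached to square Young diagrams, the smallest of which is the transpose. The same constant appears for random subspaces, so the upper bound says that no construction can asymptotically beat a random one. In this respect it resembles the Alon--Boppana bound for graphs (\cite{Nilli}).

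The upper bound rests on a refinement of von Neumann's inequality (Theorem \ref{thm:vN}). Let $f$ be a polynomial of degree $\ell$ with nonnegative real part on the unit disc. The classical inequality says that $\re f(x)\geq0$ for every contraction $x$. We show that if $x\in M_n\otimes B$ and $\|x\|\leq\sqrt{j/n}$, then $\re f(x)$ has Schmidt number at most $j+\ell$. The decomposition is constructed explicitly, so no approximation property of $B$ is needed.

In the last section we return to the constants $d_k(M_n)$ and translate the result to states. A state on $\C^n\otimes\C^m$ whose extreme eigenvalues have ratio $\kappa$ has Schmidt number at most
\[
s+6\sqrt s+4,\qquad\text{where}\quad s=n\Bigl(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Bigr)^2,
\]
and for large $m$ some such state has Schmidt number at least $s$.

\section{Preliminaries}

All C$^*$-algebras are unital and $\otimes$ is the minimal tensor product. We refer to \cite{Paulsen} and \cite{BO} for completely positive and completely bounded maps. A linear map $\Phi$ is \emph{$k$-positive} if $\Phi\otimes\Id_k$ is positive. On a matrix algebra, $\Tr$ is the trace, $\tau$ is the normalized trace and $\|\cdot\|_1$ is the trace norm. We put $\re x=(x+x^*)/2$. When working in $M_n\otimes B$, we write $P$ instead of $P\otimes 1$ for a projection $P\in M_n$.

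\begin{definition}
We denote by $\Sep_k(A\otimes B)$ the closed convex cone generated by the elements
\begin{equation}\label{eq:gen}
\sum_{i,j=1}^k a_{ij}\otimes b_{ij},\qquad [a_{ij}]\in M_k(A)_+,\quad [b_{ij}]\in M_k(B)_+ .
\end{equation}
The \emph{Schmidt number} of a positive element is the least $k$ for which it lies in this cone.
\end{definition}

Every element of $M_k(A)_+$ is a sum of matrices of the form $[a_ia_j^*]$, so this agrees with the definition in the introduction. In $M_n\otimes M_m$ the cone is generated by the matrices $\psi\psi^*$, where $\psi\in\C^n\otimes\C^m$ has Schmidt rank at most $k$. The latter means that $P\psi=\psi$ for some projection $P\in M_n$ of rank at most $k$. The quantity $\gamma_k(A,B)$ is symmetric in $A$ and $B$, it is at most $1$, and the supremum defining it is attained.

\begin{lemma}\label{lem:basic}
The cones $\Sep_k$ have the following properties.
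\begin{enumerate}[{\normalfont (i)}]
\item A tensor product of two completely positive maps sends $\Sep_k$ into $\Sep_k$.
\item If $\Phi:A\to B$ is $k$-positive, then $\Phi\otimes\Id_N$ is positive on $\Sep_k(A\otimes M_N)$ for every $N$.
\item If $w\in M_n\otimes B$ and $Pw=w$ for a projection $P\in M_n$ of rank at most $k$, then $ww^*\in\Sep_k(M_n\otimes B)$. In particular $\gamma_k(M_n,B)=1$ for $n\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps in (i) and (ii) are bounded and send elements of the form \eqref{eq:gen} to elements of the same form, which are positive. For (iii), let $(v_i)$ be an orthonormal basis of the range of $P$ and put $y_t=w(e_{tt}\otimes1)$. Then $ww^*=\sum_t y_ty_t^*$, and $y_t=\sum_i v_ie_t^*\otimes b_{it}$ for some $b_{it}\in B$.
\end{proof}

The next lemma passes from balls to cb norms. For $k=1$ the argument is the one in \cite[Theorem 3.7]{ADMPR} and \cite{RW}.

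\begin{lemma}\label{lem:cb}
We have $\eta_k(A,B)\leq\sup_N 1/\gamma_k(A,M_N)$ and $\eta_k(A,M_d)\leq 1/\gamma_k(A,M_d)$.
\end{lemma}
\begin{proof}
Let $\Phi:A\to B$ be a $k$-positive contraction. Replacing $x$ by $\left[\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right]$, we see that $\|\Phi\|_{cb}$ is the supremum of $\|(\Phi\otimes\Id_N)(x)\|$ over all $N$ and all self-adjoint contractions $x\in A\otimes M_N$. For $r=\gamma_k(A,M_N)$ we have $1\pm rx\in\Sep_k$, so Lemma \ref{lem:basic}(ii) gives
\[
\pm r(\Phi\otimes\Id_N)(x)\leq\Phi(1)\otimes1\leq1 .
\]
This proves the first inequality.

If $B=M_d$, the norm of $(\Phi\otimes\Id_N)(x)$ equals $|\langle\psi,(\Phi\otimes\Id_N)(x)\psi\rangle|$ for some unit vector $\psi\in\C^d\otimes\C^N$. Write $\psi=(1\otimes v)\psi'$ with a unit vector $\psi'\in\C^d\otimes\C^d$ and a contraction $v:\C^d\to\C^N$. Replacing $x$ by $(1\otimes v^*)x(1\otimes v)$ shows that it suffices to take $N=d$.
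\end{proof}

\section{The matrix algebra case}\label{sec:matrix}

In this section we express both parameters through entanglement witnesses, and we construct the witnesses that give the lower bounds.

\begin{definition}
A self-adjoint $W\in M_n\otimes M_m$ is \emph{$k$-block positive} if $\Tr(Wx)\geq0$ for all $x\in\Sep_k(M_n\otimes M_m)$. For $k\leq n$ this means that $PWP\geq0$ for all projections $P\in M_n$ of rank $k$.
\end{definition}

\begin{prop}\label{prop:dual}
Let $\nu$ be the least constant such that $\|W\|_1\leq\nu\Tr W$ for every $k$-block positive $W\in M_n\otimes M_m$. Then
\[
\eta_k(M_n,M_m)=\frac1{\gamma_k(M_n,M_m)}=\nu .
\]
The supremum defining $\eta_k(M_n,M_m)$ may be restricted to unital maps.
\end{prop}
\begin{proof}
By the bipolar theorem, $r\leq\gamma_k(M_n,M_m)$ if and only if $\Tr W\geq r\|W\|_1$ for all $k$-block positive $W$. Hence $1/\gamma_k=\nu$, and Lemma \ref{lem:cb} gives $\eta_k\leq\nu$.

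Conversely, let $W$ be $k$-block positive and define $\Psi:M_n\to M_m$ by $\Tr(\Psi(a)b)=\Tr(W(a\otimes b))$. The matrix $Y=\Psi(1)$ is positive. After adding an arbitrarily small multiple of the identity to $W$, we may assume that $Y$ is invertible. The map
\[
\Phi(a)=\bigl(Y^{-1/2}\Psi(a)Y^{-1/2}\bigr)^T
\]
is unital. It is also $k$-positive: for $[a_{ij}]\in M_k(M_n)_+$, vectors $\xi_i\in\C^m$ and $\zeta_i=Y^{-1/2}\overline{\xi_i}$ we have
\[
\sum_{i,j}\langle\xi_i,\Phi(a_{ij})\xi_j\rangle=\Tr\Bigl(W\sum_{i,j}a_{ij}\otimes\zeta_i\zeta_j^*\Bigr)\geq0 .
\]
The vector $\psi=\sum_ie_i\otimes Y^{1/2}e_i$ satisfies $\|\psi\|^2=\Tr W$ and $\Tr(Wx)=\langle\psi,(\Phi\otimes\Id_m)(x)\psi\rangle$ for all $x$. Therefore $\|W\|_1\leq\|\Phi\|_{cb}\Tr W$.
\end{proof}

Our main examples are equivariant under the unitary group; see \cite{BCS} for a general study of $k$-positivity of equivariant maps. We need the following standard facts about Jucys--Murphy elements and Schur--Weyl duality (see \cite{OV}, \cite{FH}). The \emph{content} of the box in row $a$ and column $b$ of a Young diagram is $b-a$.

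\begin{fact}\label{fact:JM}
Let the symmetric group $S_{N+1}$ permute the factors of $(\C^d)^{\otimes(N+1)}$, numbered $0,\dots,N$, and let $S_N$ be the stabilizer of $0$. Let $F_{0i}$ be the flip of the factors $0$ and $i$, and put $J=\sum_{i=1}^NF_{0i}$. Then $J$ commutes with $S_N$. On the isotypic component of $S_N$ with diagram $\lambda$, every eigenvalue of $J$ is the content of a box whose addition to $\lambda$ gives a Young diagram with at most $d$ rows. In particular $J\geq1-d$.
\end{fact}

\begin{prop}\label{prop:young}
Let $1\leq k,p\leq n$. There are a Hilbert space $V$ with $1\leq\dim V\leq n^{p^2}$ and a self-adjoint unitary $H$ on $\C^n\otimes V$ such that $W=pH+(k-1)1$ is $k$-block positive and
\begin{equation}\label{eq:young}
\frac{\|W\|_1}{\Tr W}\geq\frac{\Tr(WH)}{\Tr W}=\frac{p(n+k-1)}{p^2+n(k-1)} .
\end{equation}
For some $p\in\{1,\dots,n\}$ the right-hand side is at least $\dfrac{n+k}{2\sqrt{nk}}$.
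\end{prop}
\begin{proof}
Put $N=p^2$ and let $V\subset(\C^n)^{\otimes N}$ be the isotypic component of $S_N$ whose diagram is the $p\times p$ square. It is nonzero because $p\leq n$. Only two boxes can be added to a square, and their contents are $p$ and $-p$. Hence the restriction $H$ of $J/p$ to $\C^n\otimes V$ is a self-adjoint unitary. The partial trace of each $F_{0i}$ over the factor $0$ is the identity, so $\tau(H)=p/n$. It follows that
\[
\tau(W)=\frac{p^2}n+k-1,\qquad\tau(WH)=p+\frac{(k-1)p}n,
\]
which gives \eqref{eq:young}.

Let $P\in M_n$ be a projection of rank $k$ with range $E$, and write $P_i$ for $P$ acting on the factor $i$. Then $P_0F_{0i}P_0=F_{0i}P_0P_i$. Decompose
\[
E\otimes(\C^n)^{\otimes N}=\bigoplus_{S\subset\{1,\dots,N\}}E\otimes E^{\otimes S}\otimes(E^\perp)^{\otimes S^c}.
\]
The operator $P_0JP_0$ preserves each summand and acts on it as $\sum_{i\in S}F_{0i}$. By Fact \ref{fact:JM} with $d=k$, this operator is at least $1-k$. Hence $W$ is $k$-block positive.

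It remains to choose $p$. For $k=1$ take $p=1$, which gives the value $n$. For $k\geq2$ we need
\[
p^2-bp+n(k-1)\leq0,\qquad\text{where}\quad b=2\sqrt{nk}\,\frac{n+k-1}{n+k}.
\]
The discriminant of this quadratic is
\[
\frac{4n(n^2-k^2+k)}{(n+k)^2}\geq\frac{4n^2}{(n+k)^2}\geq1 .
\]
So its roots $p_-<p_+$ are positive and at least $1$ apart, and $p_-\leq\sqrt{n(k-1)}<n$. The integer $p=\lceil p_-\rceil$ has the required properties.
\end{proof}

The space $V$ is very large. Random witnesses give weaker conclusions in much smaller dimension. Part (i) of the next proposition is the order of magnitude known from \cite{ADMPR}, compare also \cite{SWZ}; we include a proof because we need it with $m=n$. Part (ii) uses the free probability computation that underlies the work of Belinschi, Collins and Nechita on random subspaces (\cite{BCN}). The standard tools of Gaussian comparison and concentration that we use can be found in \cite{AS}.

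\begin{prop}\label{prop:random}
The following lower bounds hold.
\begin{enumerate}[{\normalfont (i)}]
\item $\eta_k(M_n,M_n)\geq\frac1{28}\sqrt{n/k}$ for $1\leq k\leq n$.
\item If $n\to\infty$, $k/n\to\alpha\in(0,1)$ and $m/n\to\infty$, then $\liminf\eta_k(M_n,M_m)\geq\dfrac{1+\alpha}{2\sqrt\alpha}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $G$ be a standard Gaussian vector in the space of self-adjoint matrices on $\C^n\otimes\C^n$. We have $\E\Tr G^2=n^4$ and $\E\Tr G^4=2n^6+n^2\leq3n^6$, so H\"older's inequality gives $\E\|G\|_1\geq n^3/\sqrt3$. Let $M\geq0$ be the maximum of $\langle\psi,G\psi\rangle$ over vectors of norm at most $1$ and Schmidt rank at most $k$. On the unit ball, the map $\psi\mapsto\psi\psi^*$ is $2$-Lipschitz for the Hilbert--Schmidt norm. By the Sudakov--Fernique inequality,
\[
\E M\leq2\sqrt k\;\E\|g_1+ig_2\|\leq8\sqrt{nk},
\]
where $g_1,g_2$ are independent real $n\times n$ matrices with standard Gaussian entries.

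The matrix $M1-G$ is $k$-block positive. With $\eta=\eta_k(M_n,M_n)\geq1$, Proposition \ref{prop:dual} gives $\|G\|_1\leq\eta(Mn^2-\Tr G)+Mn^2$. Taking expectations, we get $n^3/\sqrt3\leq16\eta n^2\sqrt{nk}$, and $16\sqrt3<28$.

(ii) Put $a=\sqrt\alpha$ and $\beta=(1-a)/2$, so that $\alpha+\beta<1$. Let $Q$ be a uniformly distributed projection of rank $\lfloor\beta nm\rfloor$ on $\C^n\otimes\C^m$. For a fixed projection $P\in M_n$ of rank $k$, it is known (\cite{Collins}, \cite{CM}) that $\|PQP\|$ converges in probability to
\[
\Bigl(\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)}\Bigr)^2=\frac{1+a}2 .
\]
Fix $0<\varepsilon<1$. The norm $\|PQP\|$ is a $2$-Lipschitz function of the Haar unitary that defines $Q$. So it exceeds its mean by $\varepsilon$ with probability at most $2e^{-c\varepsilon^2nm}$, where $c>0$ is universal. The rank $k$ projections in $M_n$ have an $\varepsilon$-net, in the operator norm, with at most $(3/\varepsilon)^{n^2}$ elements. Since $m/n\to\infty$, for large $n$ there is a $Q$ with $\|PQP\|\leq(1+a)/2+4\varepsilon$ for all $P$ of rank $k$.

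Put $H=1-2Q$ and $W=H+(a+8\varepsilon)1$. Then $W$ is $k$-block positive, $\tau(W)\to2a+8\varepsilon$, and $\tau(|W|)\geq\tau(WH)\to1+a(a+8\varepsilon)$. Apply Proposition \ref{prop:dual} and let $\varepsilon\to0$.
\end{proof}

\section{Von Neumann's inequality for the Schmidt number}\label{sec:vN}

Throughout this section $B$ is an arbitrary unital C$^*$-algebra, and $\Sep_k$ stands for $\Sep_k(M_n\otimes B)$. We will prove the following theorem and derive the upper bounds from it.

\begin{theorem}\label{thm:vN}
Let $j\geq1$ and $\ell\geq0$ be integers with $j+\ell\leq n$. Let $f$ be a polynomial of degree at most $\ell$ whose real part is nonnegative on the closed unit disc. If $x\in M_n\otimes B$ and $\|x\|\leq\sqrt{j/n}$, then $\re f(x)\in\Sep_{j+\ell}$.
\end{theorem}

We will write $\re f(x)$ as an average of positive elements supported on random subspaces of $\C^n$. The subspaces grow by one dimension for each power of $x$. Let $\mathcal G_t$ be the set of projections of rank $t$ in $M_n$, with its unitarily invariant probability measure.

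\begin{definition}
A \emph{field of rank $t$} is a bounded measurable function $T:\mathcal G_t\to M_n\otimes B$, with values in a finite dimensional subspace, such that $PT(P)=T(P)$ for almost all $P$.
\end{definition}

By Lemma \ref{lem:basic}(iii), a field of rank $t$ satisfies $\E\,TT^*\in\Sep_t$. Adding a scalar to a field destroys the support condition. The key lemma restores it at the cost of one dimension, while keeping control of the first two moments.

\begin{lemma}\label{lem:step}
Let $S$ be a field of rank $t<n$, let $c\in\C$, and put $R=c1+S$. There is a field $T$ of rank $t+1$ such that
\[
\E\,T=\sqrt{\frac{t+1}n}\;\E R\qquad\text{and}\qquad\E\,RR^*-\E\,TT^*\in\Sep_{t+1}.
\]
\end{lemma}
\begin{proof}
Let $P\in\mathcal G_t$ and $E\in\mathcal G_1$ be independent and uniformly distributed. Almost surely the projection $Q=P\vee E$ has rank $t+1$. The law of $(E,Q)$ is unitarily invariant, and the unitary group acts transitively on pairs $E\leq Q$ of these ranks. Hence $Q$ is uniformly distributed in $\mathcal G_{t+1}$ and
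\begin{equation}\label{eq:cond}
\E[E\mid Q]=\frac Q{t+1}.
\end{equation}
Put
\[
\xi=\sqrt n\,R(P)E=\sqrt n\,\bigl(cE+S(P)E\bigr).
\]
Then $Q\xi=\xi$ and $\xi Q=\xi E=\xi$. Since $E$ is independent of $P$ and has mean $1/n$, we have $\E\xi=n^{-1/2}\,\E R$ and $\E\,\xi\xi^*=\E\,RR^*$.

Define $T(Q)=\sqrt{t+1}\;\E[\xi\mid Q]$. This is a field of rank $t+1$ with the required mean, and $T(Q)Q=T(Q)$. Consider the remainder
\[
\zeta=\xi-\sqrt{t+1}\;T(Q)E .
\]
Using $\xi E=\xi$ and \eqref{eq:cond}, we find
\[
\E[\zeta\zeta^*\mid Q]=\E[\xi\xi^*\mid Q]-2TT^*+TQT^*=\E[\xi\xi^*\mid Q]-TT^* .
\]
Therefore $\E\,RR^*-\E\,TT^*=\E\,\zeta\zeta^*$. Since $Q\zeta=\zeta$, this element belongs to $\Sep_{t+1}$ by Lemma \ref{lem:basic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vN}]
By the Fej\'er--Riesz theorem there are $c_0,\dots,c_\ell\in\C$ such that $\re f(z)=\sum_{a,b}c_a\overline{c_b}z^{b-a}$ for $|z|=1$. For $0\leq t\leq\ell$ put
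\begin{equation}\label{eq:q}
w_t=\sum_{a=0}^tc_ax^{t-a},\qquad
q_t=\sum_{a=0}^t|c_a|^2\,1+2\re\sum_{0\leq a<b\leq t}c_a\overline{c_b}\,x^{b-a}.
\end{equation}
Comparing Fourier coefficients gives $\re f(x)=q_\ell$. We show that $q_\ell\in\Sep_{j+\ell}$ for every choice of $c_0,\dots,c_\ell$.

Write $x=\delta u$, where $\delta=\sqrt{j/n}$ and $\|u\|\leq1$. We construct fields $T_t$ of rank $j+t$, for $0\leq t\leq\ell$, such that
\begin{equation}\label{eq:ind}
\E\,T_t=\delta w_t,\qquad q_t-\E\,T_tT_t^*\in\Sep_{j+t}.
\end{equation}
For $t=0$ take $T_0(P)=c_0\delta^{-1}P$. Since $\E P=\delta^2 1$, we have $\E\,T_0=\delta w_0$ and $\E\,T_0T_0^*=q_0$.

Suppose that $T_t$ has been constructed for some $t<\ell$. Then $T_tu$ is a field of rank $j+t$. For $R=c_{t+1}1+T_tu$ we have
\begin{align*}
\E R&=c_{t+1}1+w_tx=w_{t+1},\\
\E\,RR^*&=|c_{t+1}|^2\,1+2\re\bigl(\overline{c_{t+1}}\,w_tx\bigr)+\E\,T_tuu^*T_t^*=q_{t+1}-q_t+\E\,T_tuu^*T_t^* .
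\end{align*}
Since $T_t(1-uu^*)^{1/2}$ is also a field of rank $j+t$, it follows that
\[
q_{t+1}-\E\,RR^*=\bigl(q_t-\E\,T_tT_t^*\bigr)+\E\,T_t(1-uu^*)T_t^*\in\Sep_{j+t}.
\]
Let $T$ be the field of rank $j+t+1$ that Lemma \ref{lem:step} associates with $R$, and put $T_{t+1}=\sqrt{j/(j+t+1)}\;T$. Then $\E\,T_{t+1}=\delta w_{t+1}$, and
\[
q_{t+1}-\E\,T_{t+1}T_{t+1}^*=\bigl(q_{t+1}-\E\,RR^*\bigr)+\bigl(\E\,RR^*-\E\,TT^*\bigr)+\frac{t+1}{j+t+1}\,\E\,TT^*
\]
is a sum of three elements of $\Sep_{j+t+1}$. This completes the induction. Finally, \eqref{eq:ind} for $t=\ell$ gives $q_\ell\in\Sep_{j+\ell}$, because $\E\,T_\ell T_\ell^*\in\Sep_{j+\ell}$.
\end{proof}

To obtain a ball, we apply the theorem to $\delta$ times a self-adjoint unitary, and we make the ratio $\re f(\delta)/\re f(-\delta)$ as large as possible. By Harnack's inequality this ratio is at most $\bigl(\frac{1+\delta}{1-\delta}\bigr)^2$. Polynomials of moderate degree come close to this value.

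\begin{corollary}\label{cor:ball}
For $1\leq j<k\leq n$ we have
\[
\gamma_k(M_n,B)\geq\frac{2\sqrt{nj}}{n+j}\,\cos\frac\pi{k-j+2}.
\]
\end{corollary}
\begin{proof}
Put $\ell=k-j\geq1$ and $\delta=\sqrt{j/n}<1$. Consider the Kac--Murdock--Szeg\H{o} matrices $C_\pm=[(\pm\delta)^{|a-b|}]_{a,b=0}^\ell$ (see \cite{KMS}). They are positive definite, and direct multiplication shows that
\[
(1-\delta^2)\,C_\pm^{-1}=D\mp\delta O .
\]
Here $D=\operatorname{diag}(1,1+\delta^2,\dots,1+\delta^2,1)$, and $O$ is the adjacency matrix of the path with $\ell+1$ vertices. The largest eigenvalue of $O$ is $2\cos\frac\pi{\ell+2}$.

Let $\lambda$ be the least number with $C_+\leq\lambda C_-$. The two matrices have the same diagonal, so $\lambda\geq1$. Taking inverses gives $D+\delta O\leq\lambda(D-\delta O)$, and hence
\[
(\lambda+1)\delta O\leq(\lambda-1)D\leq(\lambda-1)(1+\delta^2)1 .
\]
Therefore
\[
r:=\frac{\lambda-1}{\lambda+1}\geq\frac{2\delta}{1+\delta^2}\cos\frac\pi{\ell+2}=\frac{2\sqrt{nj}}{n+j}\cos\frac\pi{k-j+2}.
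\]
By the minimality of $\lambda$ there is a real vector $c$ with $\langle c,C_-c\rangle=1$ and $\langle c,C_+c\rangle=\lambda$.

Now let $h\in M_n\otimes B$ be a self-adjoint contraction, and dilate it to the self-adjoint unitary
\[
H=\begin{bmatrix}h&(1-h^2)^{1/2}\\(1-h^2)^{1/2}&-h\end{bmatrix}\in M_n\otimes M_2(B).
\]
Apply Theorem \ref{thm:vN} to $x=\delta H$ and to the polynomial $f(z)=\sum_{a,b}c_ac_bz^{|a-b|}$, whose real part on the unit circle is $|\sum_ac_az^a|^2$. Since $f(\delta)=\lambda$ and $f(-\delta)=1$, we obtain
\[
f(\delta H)=\frac{\lambda+1}2\,(1+rH)\in\Sep_k\bigl(M_n\otimes M_2(B)\bigr).
\]
Compressing $M_2(B)$ to its upper left corner and using Lemma \ref{lem:basic}(i), we get $1+rh\in\Sep_k$.
\end{proof}

For $2\leq k\leq n$ put
\[
L(n,k)=\min\Bigl\{\sqrt{\frac n{k-1}},\ \bigl(1+12k^{-2/3}\bigr)\frac{n+k}{2\sqrt{nk}}\Bigr\}.
\]

\begin{corollary}\label{cor:L}
If $2\leq k\leq n$ and $d\leq n$, then $1/\gamma_k(M_d,B)\leq L(n,k)$.
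\end{corollary}
\begin{proof}
For $n\geq k$ the function $L(n,k)$ is at least $1$ and increases with $n$. In view of Lemma \ref{lem:basic}(iii), it therefore suffices to treat $d=n$. Theorem \ref{thm:vN} with $j=k-1$ and $f(z)=1-z$ gives $\gamma_k(M_n,B)\geq\sqrt{(k-1)/n}$.

For the second bound take $\ell=\lfloor k^{1/3}\rfloor$ and $j=k-\ell$. Put $y=\ell/k$ and $\varphi=\pi/(\ell+2)$. Then $y\leq\min(1/2,k^{-2/3})$ and $\varphi\leq\min(\pi/3,\pi k^{-1/3})$. In this range $(1-y)^{-1/2}\leq1+y$ and $1/\cos\varphi\leq\min(2,1+\varphi^2)$. By Corollary \ref{cor:ball},
\[
\frac1{\gamma_k(M_n,B)}\leq\frac{n+k}{2\sqrt{nk}}\cdot\frac{1+y}{\cos\varphi}\leq\frac{n+k}{2\sqrt{nk}}\,\bigl(1+\varphi^2+2y\bigr),
\]
and $\varphi^2+2y\leq(\pi^2+2)k^{-2/3}\leq12k^{-2/3}$.
\end{proof}

\begin{remark}
The bound $\sqrt{n/(k-1)}$ uses a single step of the construction. For $k=2$ it is, in dual form, an application of Choi's Schwarz inequality for $2$-positive maps (\cite{Choi}). The sharp constant requires a number of steps that tends to infinity.
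\end{remark}

\section{The C$^*$-algebra case}

We now replace $M_n$ by an arbitrary algebra of rank $n$. As in \cite{RW}, the upper bounds are transferred through the bidual, and the lower bounds through completely positive factorizations. We use two standard facts.

\begin{fact}\label{fact:rank}
Let $A$ be a unital C$^*$-algebra.
\begin{enumerate}[{\normalfont (i)}]
\item If $\rank A=n<\infty$, then $A^{**}=\bigoplus_{d=1}^nM_d\otimes Z_d$, where the $Z_d$ are commutative von Neumann algebras, some of which may be zero.
\item If $n\leq\rank A$ is finite, there are unital completely positive maps $\rho:M_n\to A$ and $\sigma:A\to M_n$ with $\sigma\circ\rho=\Id$.
\end{enumerate}
\end{fact}
\begin{proof}
For (i) see \cite[Proposition IV.1.4.6]{Blackadar}. For (ii), compare \cite[Lemma 2.7]{Smith}. Let $\sigma$ be the compression of an irreducible representation to a subspace of dimension $n$. By Kadison's transitivity theorem, $\sigma$ restricts to a surjective $*$-homomorphism on the unital subalgebra of elements that are reduced by this subspace. The Choi--Effros lifting theorem provides $\rho$.
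\end{proof}

\begin{lemma}\label{lem:lower}
If $n\leq\rank A$ and $m\leq\rank B$ are finite, then both $\eta_k(A,B)$ and $1/\gamma_k(A,B)$ are at least $\eta_k(M_n,M_m)$.
\end{lemma}
\begin{proof}
Choose maps $\rho_A,\sigma_A$ and $\rho_B,\sigma_B$ as in Fact \ref{fact:rank}(ii). If $\Phi:M_n\to M_m$ is a $k$-positive contraction, then so is $\Phi'=\rho_B\circ\Phi\circ\sigma_A$. Since $\Phi=\sigma_B\circ\Phi'\circ\rho_A$, we have $\|\Phi\|_{cb}\leq\|\Phi'\|_{cb}$. This proves the claim for $\eta_k(A,B)$.

If $x\in M_n\otimes M_m$ is self-adjoint and $\|x\|\leq\gamma_k(A,B)$, then
\[
1-x=(\sigma_A\otimes\sigma_B)\bigl(1-(\rho_A\otimes\rho_B)(x)\bigr)
\]
lies in $\Sep_k$ by Lemma \ref{lem:basic}(i). Hence $\gamma_k(A,B)\leq\gamma_k(M_n,M_m)$, and we conclude by Proposition \ref{prop:dual}.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\rank A=n<\infty$. Suppose that $\gamma_k(M_d,C)\geq r$ for all $d\leq n$ and all unital C$^*$-algebras $C$. Then $\gamma_k(A,B)\geq r$ for every $B$.
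\end{lemma}
\begin{proof}
Let $x\in A\otimes B$ be self-adjoint with $\|x\|\leq r$, and regard it as an element of
\[
A^{**}\otimes B=\bigoplus_dM_d\otimes(Z_d\otimes B).
\]
By assumption, the $d$-th component of $1-x$ is a limit of sums of elements $yy^*$, where $y=\sum_{i=1}^ka_i\otimes g_i$ with $a_i\in M_d$ and $g_i\in Z_d\otimes B$. Approximate the $g_i$ in norm by elements $\sum_tz_t\otimes b_{it}$, with one finite family of mutually orthogonal projections $z_t\in Z_d$. Then $yy^*$ is approximated by $\sum_ty_ty_t^*$, where $y_t=\sum_{i=1}^k(a_i\otimes z_t)\otimes b_{it}$. Hence $1-x\in\Sep_k(A^{**}\otimes B)$.

It remains to descend to $A\otimes B$. Let $\iota:A\to A\otimes B$ be given by $\iota(a)=a\otimes1$. By Fact \ref{fact:rank}(i), $A^{**}$ is a nuclear C$^*$-algebra. So the formula $\pi(a\otimes b)=\iota^{**}(a)(1\otimes b)$ defines a $*$-homomorphism $\pi:A^{**}\otimes B\to(A\otimes B)^{**}$, which is the identity on $A\otimes B$. The cone $M_k(A)_+$ is weak$^*$ dense in $M_k(A^{**})_+$ and $\iota^{**}$ is normal. Therefore $\pi$ sends the generators \eqref{eq:gen} of $\Sep_k(A^{**}\otimes B)$, and hence the whole cone, into the weak$^*$ closure of $\Sep_k(A\otimes B)$. In particular $1-x$ lies in the weak closure of $\Sep_k(A\otimes B)$ inside $A\otimes B$. This cone is convex and norm closed, so it contains $1-x$.
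\end{proof}

We can now prove the theorem from the introduction, together with the boundary cases.

\begin{theorem}\label{thm:main}
Let $n$ be the smaller and $m$ the larger of $\rank A$ and $\rank B$. Let $k\geq2$, and let $\theta$ be either $\eta_k(A,B)$ or $1/\gamma_k(A,B)$.
\begin{enumerate}[{\normalfont (i)}]
\item If $k\leq n<\infty$, then $\frac1{28}\sqrt{n/k}\leq\theta\leq L(n,k)$.
\item If in addition $m\geq n^{n^2}$, and in particular if $m=\infty$, then
\[
\frac{n+k}{2\sqrt{nk}}\leq\theta\leq\bigl(1+12k^{-2/3}\bigr)\frac{n+k}{2\sqrt{nk}}.
\]
\item Along any sequence with $n\to\infty$, $k/n\to\alpha\in(0,1)$ and $m/n\to\infty$, we have $\theta\to\dfrac{1+\alpha}{2\sqrt\alpha}$.
\item If $n\leq k$, then $\theta=1$. If $n=\infty$, then $\theta=\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first prove that $\theta\leq L(n,k)$ when $k\leq n<\infty$. For $1/\gamma_k(A,B)$ we may assume by symmetry that $\rank A=n$, and the bound follows from Corollary \ref{cor:L} and Lemma \ref{lem:upper}. For $\eta_k(A,B)$ there are two cases. If $\rank A=n$, then Lemma \ref{lem:cb} and the bound just proved give
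\[
\eta_k(A,B)\leq\sup_N\frac1{\gamma_k(A,M_N)}\leq L(n,k).
\]
If $\rank B=n$, we use that the cb norm of $\Phi:A\to B$ is the supremum of $\|\pi\circ\Phi\|_{cb}$ over the irreducible representations $\pi$ of $B$. By Lemma \ref{lem:cb} and Corollary \ref{cor:L},
\[
\eta_k(A,B)\leq\max_{d\leq n}\eta_k(A,M_d)\leq\max_{d\leq n}\frac1{\gamma_k(M_d,A)}\leq L(n,k).
\]
This gives the upper bounds in (i), (ii) and (iii). If $n\leq k$, the same argument with Lemma \ref{lem:basic}(iii) in place of Corollary \ref{cor:L} gives $\theta\leq1$, and the reverse inequality is trivial.

By Proposition \ref{prop:dual}, the quantity $\eta_k$ is symmetric on pairs of matrix algebras. So Lemma \ref{lem:lower} reduces the lower bounds to Section \ref{sec:matrix}. Proposition \ref{prop:random}(i) gives (i) and the case $n=\infty$, Proposition \ref{prop:young} gives (ii), and Proposition \ref{prop:random}(ii) gives (iii).
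\end{proof}

\section{A problem of Aubrun, Davidson, M\"uller-Hermes, Paulsen and Rahaman}

Recall from \cite{ADMPR} that $d_k(M_n)$ is the supremum of $\|\Phi\|_{cb}$ over all unital $k$-positive maps $\Phi$ from $M_n$ into operator systems.

\begin{corollary}\label{cor:dk}
For $2\leq k\leq n$ we have
\[
\max_{1\leq p\leq n}\frac{p(n+k-1)}{p^2+n(k-1)}\ \leq\ d_k(M_n)\ \leq\ \min_{1\leq j<k}\frac{n+j}{2\sqrt{nj}\,\cos\frac\pi{k-j+2}},
\]
where $p$ and $j$ are integers. Moreover $\frac{n+k}{2\sqrt{nk}}\leq d_k(M_n)\leq L(n,k)$. In particular
\[
d_k(M_n)=\bigl(1+O(k^{-2/3})\bigr)\frac{n+k}{2\sqrt{nk}}
\]
uniformly in $n$.
\end{corollary}
\begin{proof}
Embed the target operator system in some $B(\mathcal H)$. The upper bounds then follow from Lemma \ref{lem:cb} and Corollaries \ref{cor:ball} and \ref{cor:L}. The lower bounds follow from Proposition \ref{prop:young}, since unital maps suffice in Proposition \ref{prop:dual}.
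\end{proof}

For states, the result measures how much entanglement a global unitary can create when the second party may add a maximally mixed ancilla. The question of when no entanglement at all can be created is studied in \cite{Kondra}.

\begin{corollary}\label{cor:spectrum}
Let $\rho\in M_n\otimes M_m$ be positive definite, let $\kappa$ be the ratio of its largest and smallest eigenvalues, and put
\[
s=n\Bigl(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Bigr)^2 .
\]
Let $K$ be the largest Schmidt number of $U(\rho\otimes1_N)U^*\in M_n\otimes M_{mN}$, over all $N\geq1$ and all unitaries $U$. Then
\[
s\leq K\leq s+6\sqrt s+4 .
\]
\end{corollary}
\begin{proof}
We may assume that $\kappa>1$, so that $0<s<n$. Rescale $\rho$ so that its extreme eigenvalues are $1\pm r$, where
\[
r=\frac{\kappa-1}{\kappa+1}=\frac{2\sqrt{ns}}{n+s}.
\]
Every matrix $U(\rho\otimes1_N)U^*$ is then at distance $r$ from the identity.

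For the upper bound put $j=\lceil s+3\sqrt s\,\rceil$, $\ell=\lceil3\sqrt s\,\rceil+2$ and $k=j+\ell$. Then $k\leq s+6\sqrt s+4$. If $k\geq n$ there is nothing to prove. Otherwise note that
\[
\sin\frac\pi{\ell+2}\leq\frac\pi{3\sqrt s+4}\leq\frac3{2\sqrt s+3}\leq\frac{j-s}{j+s},
\]
and so $\cos\frac\pi{\ell+2}\geq\frac{2\sqrt{js}}{j+s}$. By Corollary \ref{cor:ball},
\[
\gamma_k(M_n,M_{mN})\geq\frac{2\sqrt{nj}}{n+j}\cdot\frac{2\sqrt{js}}{j+s}\geq\frac{2\sqrt{ns}}{n+s}=r .
\]
The second inequality here is equivalent to $(n-j)(j-s)\geq0$. Hence $K\leq k$.

For the lower bound we may assume that $s>1$. Put $k=\lceil s\rceil-1$, so that $r>2\sqrt{nk}/(n+k)$. Take $V$, $H$ and $W$ from Proposition \ref{prop:young}, with the value of $p$ chosen there. Then $\Tr(W(1-rH))<0$, so $1-rH\notin\Sep_k$. If $N\geq n\dim V$, both $1+r$ and $1-r$ have multiplicity at least $n\dim V$ in $\rho\otimes1_N$. Hence $\rho\otimes1_N$ is unitarily equivalent to a matrix $(1-rH)\oplus\rho'$ on $\C^n\otimes(V\oplus V')$. By Lemma \ref{lem:basic}(i) this matrix is not in $\Sep_k$, and so $K\geq k+1\geq s$.
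\end{proof}

For example, a Gibbs state at inverse temperature $\beta$, for a Hamiltonian whose spectrum has width $\Delta$, has $s=n\tanh^2(\beta\Delta/4)$.

\begin{remark}
Two questions are not settled here. First, we do not know the exact value of $d_k(M_n)$. The first lower bound in Corollary \ref{cor:dk} gives the correct values $n$ and $1$ at $k=1$ and $k=n$, and it would be interesting to know whether it is always exact. For fixed $k\geq2$ and $n\to\infty$, we have shown that $d_k(M_n)$ lies between $(\frac12-o(1))\sqrt{n/(k-1)}$ and $\sqrt{n/(k-1)}$. Second, when the two ranks are comparable, Theorem \ref{thm:main} determines $\eta_k$ and $\gamma_k$ only up to a universal factor.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMRS} J. Abellanet-Vidal, G. M\"uller-Rigat, A. Rico and A. Sanpera, \emph{Bounding the entanglement of a state from its spectrum}, arXiv:2604.02420.

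\bibitem{Ando} T. Ando, \emph{Cones and norms in the tensor product of matrix spaces}, Linear Algebra Appl. 379 (2004), 3--41.

\bibitem{ADMPR} G. Aubrun, K. R. Davidson, A. M\"uller-Hermes, V. I. Paulsen and M. Rahaman, \emph{Completely bounded norms of $k$-positive maps}, J. London Math. Soc. 109 (2024), e12936.

\bibitem{AS} G. Aubrun and S. J. Szarek, \emph{Alice and Bob Meet Banach}, Amer. Math. Soc., 2017.

\bibitem{BCS} I. Bardet, B. Collins and G. Sapra, \emph{Characterization of equivariant maps and application to entanglement detection}, Ann. Henri Poincar\'e 21 (2020), 3385--3406.

\bibitem{BCN} S. Belinschi, B. Collins and I. Nechita, \emph{Eigenvectors and eigenvalues in a random subspace of a tensor product}, Invent. Math. 190 (2012), 647--697.

\bibitem{Blackadar} B. Blackadar, \emph{Operator Algebras}, Springer, 2006.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C$^*$-Algebras and Finite-Dimensional Approximations}, Amer. Math. Soc., 2008.

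\bibitem{Choi} M.-D. Choi, \emph{A Schwarz inequality for positive linear maps on C$^*$-algebras}, Illinois J. Math. 18 (1974), 565--574.

\bibitem{Collins} B. Collins, \emph{Product of random projections, Jacobi ensembles and universality problems arising from free probability}, Probab. Theory Related Fields 133 (2005), 315--344.

\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 147--163.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem{GB} L. Gurvits and H. Barnum, \emph{Largest separable balls around the maximally mixed bipartite quantum state}, Phys. Rev. A 66 (2002), 062311.

\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o}, \emph{On the eigenvalues of certain Hermitian forms}, J. Rational Mech. Anal. 2 (1953), 767--800.

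\bibitem{Kondra} T. V. Kondra, P. Barrios Hita, J. Neumann, H. Kampermann and D. Bru\ss{}, \emph{Fundamental limitations on entanglement extraction from purity}, arXiv:2605.29197.

\bibitem{MR} M. Musat and M. R\o{}rdam, \emph{Entanglement in C$^*$-algebras: tensor products of state spaces}, arXiv:2512.10410.

\bibitem{Nilli} A. Nilli, \emph{On the second eigenvalue of a graph}, Discrete Math. 91 (1991), 207--210.

\bibitem{OV} A. Okounkov and A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) 2 (1996), 581--605.

\bibitem{Paulsen} V. I. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge Univ. Press, 2002.

\bibitem{RW} M. Rahaman and M. Wasilewski, \emph{Separable neighbourhood of identity in C$^*$-algebras}, arXiv:2603.29556.

\bibitem{Smith} R. R. Smith, \emph{Completely bounded maps between C$^*$-algebras}, J. London Math. Soc. 27 (1983), 157--166.

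\bibitem{SWZ} S. J. Szarek, E. Werner and K. \.Zyczkowski, \emph{How often is a random quantum state $k$-entangled?}, J. Phys. A 44 (2011), 045303.

\bibitem{TH} B. M. Terhal and P. Horodecki, \emph{Schmidt number for density matrices}, Phys. Rev. A 61 (2000), 040301.

\end{thebibliography}

\end{document}
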